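# A dichotomy for C-sets in almost zero-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkstra and Lipham proved that closed σC-sets in almost zero-dimensional spaces are C-sets. For Borel spaces we determine exactly which closed sets are C-sets: there is a single explicit obstruction. Consequently, every Borel almost zero-dimensional space is either zero-dimensional or contains complete Erdős space. For arbitrary spaces we extend the Dijkstra–Lipham theorem to Menger sets, show that the least size of a closed non-C-set is the dominating number $\mathfrak d$, and prove a conjecture of Lipham on dimensional kernels. We also embed complete Erdős space densely in the plane, answering a question of Dijkstra and Lipham.

## 1. Introduction

All spaces studied are separable and metrizable. A *C-set* is an intersection of clopen sets, and a *σC-set* is a countable union of C-sets. A space is *almost zero-dimensional* (AZD) if every point has a neighborhood basis of C-sets. It is *cohesive* if every point has a neighborhood containing no nonempty clopen set. It is *Borel* if it is homeomorphic to a Borel subset of a Polish space.

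We write $\Lambda(X)$ for the set of points at which $X$ is not zero-dimensional. Complete Erdős space is
$$\mathfrak E_c=\{x\in\ell^2: x_i\in\{0,1,\tfrac12,\tfrac13,\dots\}\text{ for all }i\}.$$

### Previous results

The main theorem of Dijkstra and Lipham [2, Theorem 4.3] states that every closed σC-set in an AZD space is a C-set. They deduce that rim-σ-compact AZD spaces are zero-dimensional. They also deduce that cohesive AZD spaces are nowhere rim-σ-compact and remain cohesive when a σ-compact set is deleted. Their Question 2 asks whether $\mathfrak E_c$ embeds densely in the plane.

Lipham [10] later used their theorem to show that $\dim\Lambda(X)=1$ for every one-dimensional AZD space $X$. He observed that $\Lambda(\Lambda(X))$ is dense in $\Lambda(X)$ and conjectured that the two sets are equal.

Positive dimension was known to force the presence of $\mathfrak E_c$ in special classes. Examples are the closed product-type subspaces of $\ell^p$ with zero-dimensional factors, and the Polishable $F_\sigma$ ideals [1, 3]. I know of no such result for general Polish AZD spaces.

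### New results

Let $P$ be the power set of $\mathbb N=\{1,2,\dots\}$ with its Cantor set topology, and put
$$\|a\|=\sum_{n\in a}\frac1n\in[0,\infty]\qquad(a\in P).$$
Let $K$ be the same set with the topology of the graph $\{(a,\|a\|):a\in P\}\subset P\times[0,\infty]$. Put
$$S=\{a\in K:\|a\|=\infty\},\qquad E=K\setminus S.$$
Then $K$ is a Polish AZD space, $S$ is closed, and $E$ is homeomorphic to $\mathfrak E_c$ (see §2).

**Theorem 1.** *Let $X$ be a Borel AZD space, let $A\subset X$ be closed, and let $x\in X\setminus A$. Exactly one of the following holds.*

1. *Some clopen set contains $x$ and misses $A$.*
2. *There is an embedding $e$ of $K$ onto a C-set of $X$ with $e(\varnothing)=x$ and $e^{-1}(A)=S$.*

*In case 2, given C-sets $B_0,B_1,\dots$ of $X$, one can choose $e$ so that every $e^{-1}(B_i)$ is closed in $P$.*

Thus a closed set $A$ is a C-set if and only if the pair $(X,A)$ contains no copy of $(K,S)$. The set $S$ is a dense $G_\delta$ in $P$ with dense complement, so it is not $F_\sigma$ in $P$. The last clause of the theorem therefore excludes case 2 when $A$ is a σC-set. So for Borel spaces, Theorem 1 strengthens the Dijkstra–Lipham theorem to a necessary and sufficient condition.

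**Corollary 2.** *Let $X$ be a Borel AZD space.*

*(a) A point belongs to $\Lambda(X)$ if and only if it lies in a locally closed copy of $\mathfrak E_c$. Hence $X$ is either zero-dimensional or contains a copy of every AZD space.*

*(b) If $X$ is cohesive, every point lies in a copy of $\mathfrak E_c$ that is a C-set of $X$.*

The Borel hypothesis cannot simply be dropped (§5). The next theorem holds without it. A space is *Menger* if for every sequence of open covers $\mathcal U_i$ there are finite $\mathcal V_i\subset\mathcal U_i$ such that $\bigcup_i\mathcal V_i$ is a cover. This property passes to closed subspaces. All σ-compact spaces are Menger. So are all spaces of size less than $\mathfrak d$, the least size of a dominating family in $\omega^\omega$. Menger spaces that are not σ-compact exist in ZFC [7].

**Theorem 3.** *Let $X$ be any AZD space.*

*(a) Every closed set that is the union of a σC-set and a Menger subspace is a C-set.*

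*(b) If $x$ has a basis of open neighborhoods with boundaries as in (a), then $X$ is zero-dimensional at $x$. In particular, rim-Menger AZD spaces are zero-dimensional.*

*(c) If $X$ is cohesive and $M\subset X$ is Menger, then $X\setminus M$ is cohesive.*

*(d) Every point of $\Lambda(X)$ lies in a locally closed cohesive subspace. Hence $\Lambda(\Lambda(X))=\Lambda(X)$, as conjectured in [10].*

**Theorem 4.** *The least cardinality of a closed non-C-set in an AZD space is $\mathfrak d$. Moreover, some cohesive AZD space has a point with a basis of open neighborhoods whose boundaries have size $\mathfrak d$.*

**Theorem 5.** *The space $\mathfrak E_c$, and hence every nonempty cohesive AZD space, embeds densely in $\mathbb R^2$.*

## 2. Preliminaries

We use the following published results.

- **(F1)** Finite unions of C-sets are C-sets, and two disjoint C-sets are separated by a clopen set [2, §4].
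- **(F2)** The set $E$ with the metric $d(a,b)=\|a\triangle b\|$ is homeomorphic to $\mathfrak E_c$ [1, 3].
- **(F3)** Every AZD space embeds in $\mathfrak E_c$. The complement of a σ-compact set in $\mathfrak E_c$ is homeomorphic to $\mathfrak E_c$ [8].
- **(F4)** Every nonempty cohesive AZD space is homeomorphic to a dense subspace of $\mathfrak E_c$ whose nonempty clopen subsets are all unbounded in $\ell^2$ [2, Theorem 3.1].
- **(F5)** Games of length $\omega$ with Borel payoff are determined. The moves may come from an arbitrary set, which is given the discrete topology (Martin; see [9, Theorem 20.5]).
- **(F6)** The compact subsets of a coanalytic space have a cofinal subfamily, under inclusion, of size at most $\mathfrak d$ [5].

The graph of a lower semicontinuous (lsc) function $f$ from a Cantor set to $[0,\infty]$ is a $G_\delta$ in the product, hence Polish. It is AZD, because sets $V\cap\{f\le t\}$ with $V$ clopen provide neighborhood bases. This applies to $K$.

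The metric $d$ induces the topology that $E$ inherits from $K$. Indeed, $d$-convergence implies convergence in $K$. The converse follows from dominated convergence and the identity $d(b,a)=\|b\|-\|a\|+2\|a\setminus b\|$.

Write $[n]=\{1,\dots,n\}$, with $[0]=\varnothing$. For every $a$ we have $a\cap[n]\to a$ in $K$. The next lemma is a form of Erdős's argument [6].

**Lemma 6.** *Every nonempty clopen subset of $K$ meets $S$. Consequently, $\|\cdot\|$ is unbounded on every nonempty clopen subset of $E$.*

*Proof.* Suppose $U\subset E$ is nonempty and clopen in $K$. Choose $m$ and $s_m\in U$ with $s_m\subset[m]$. For $n>m$, put $s_n=s_{n-1}\cup\{n\}$ if this set belongs to $U$, and $s_n=s_{n-1}$ otherwise.

The $s_n$ converge to their union $a$, so $a\in U$. Since $\|a\|<\infty$, infinitely many $n$ were rejected. The corresponding sets $s_{n-1}\cup\{n\}$ lie outside $U$ and converge to $a$, a contradiction.

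For the second assertion, note that a bounded clopen subset of $E$ is clopen in $K$. ∎

## 3. Proof of Theorem 3

**(a)** We adapt the argument of [2, Theorem 4.2]. Let $A=M\cup\bigcup_iB_i$ be closed, where $M$ is Menger and each $B_i$ is a C-set. Fix $x\notin A$. Choose C-sets $D_0\subset D_1\subset\cdots\subset X\setminus A$ whose interiors cover $X\setminus A$, with $x\in D_0$.

For each $i$, the clopen sets missing $D_i$ cover $M$. The Menger property gives clopen sets $C_i$ missing $D_i$ with $M\subset\bigcup_iC_i$. By (F1), we may enlarge $C_i$ so that it contains $B_i$ and still misses $D_i$.

The open set $C=\bigcup_iC_i$ contains $A$ and misses $x$. The family $(C_i)$ is locally finite at every point outside $A$, since $D_j$ misses $C_i$ for $i\ge j$. Hence $C$ is also closed. So $A$ is a C-set.

**(b)** Suppose $U$ is open, $x\in U$, and $\partial U$ is a C-set. Take a clopen set $C\ni x$ missing $\partial U$. Then $C\cap U$ is a clopen neighborhood of $x$ inside $U$. Now apply (a).

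**(c)** We use only that every subset of $M$ which is closed in $X$ is Menger. By (b), $M$ has empty interior, so $D=X\setminus M$ is dense.

Given $x\in D$, take a closed neighborhood $N$ of $x$ containing no nonempty clopen subset of $X$. Suppose $U\subset N\cap D$ is nonempty and clopen in $D$. The open set $O=X\setminus\overline{D\setminus U}$ satisfies $U\subset O\subset\overline U\subset N$ and $\partial O\subset M$. By (a) and the proof of (b), $O$ contains a nonempty clopen subset of $X$, a contradiction.

For (d), and again in §4, we need the following known fact. It also follows from [4, Theorem 4.19].

**Lemma 7.** *If $Z$ is a C-set in an AZD space $X$ and $O$ is clopen in $Z$, then $O=C\cap Z$ for some clopen $C\subset X$.*

*Proof.* Open subsets of $X$ are σC-sets. Hence $O$ and $Z\setminus O$ are closed σC-sets of $X$. Apply (a) and (F1). ∎

**(d)** Let $x\in\Lambda(X)$, and let $U\ni x$ be an open set containing no clopen neighborhood of $x$. Put
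$$Z=X\setminus\bigcup\{C\subset U: C\text{ is clopen in }X\}.$$
This is a C-set containing $x$ and $X\setminus U$.

Suppose $O\subset Z\cap U$ is clopen in $Z$. The clopen set $C$ given by Lemma 7 lies in $U$, so $O=C\cap Z=\varnothing$.

Every point of $Z\cap U$ has a neighborhood in $Z\cap U$ that is closed in $Z$. A clopen subset of $Z\cap U$ inside such a neighborhood is clopen in $Z$, hence empty. Thus $Z\cap U$ is cohesive.

A cohesive subspace is nowhere zero-dimensional. It therefore lies in $\Lambda(X)$, and then also in $\Lambda(\Lambda(X))$. ∎

## 4. Proof of Theorem 1

The two alternatives are incompatible by Lemma 6. Assume that the first fails. Then $A\neq\varnothing$. Put $Y=X\setminus A$ and fix the C-sets $B_i$. Throughout this section, closures are taken in $X$.

We use a game, in the tradition of the game proofs of Hurewicz-type theorems [9, §21].

### 4.1. A height function

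The following lemma adapts to $A$ the standard representation of AZD spaces as graphs of semicontinuous functions [4, Chapter 4].

**Lemma 8.** *There are an ultrametric $\rho$ on $X$, inducing a coarser topology in which every $B_i$ is closed, and a continuous function $h:X\to[0,\infty]$ such that:*

- **(H1)** $h^{-1}(\infty)=A$;
- **(H2)** *$h$ is lsc with respect to $\rho$;*
- **(H3)** *if $y\in Y$, $\rho(y_n,y)\to0$ and $h(y_n)\to h(y)$, then $y_n\to y$ in $X$.*

*Proof.* By (F2) and (F3), assume $X\subset E$. By the Lindelöf property, each $B_i$ is a countable intersection of clopen sets. List all these clopen sets, together with the sets $\{a\in X:n\in a\}$, as $W_0,W_1,\dots$. For $y\ne z$ let $\rho(y,z)=2^{-j}$, where $j$ is least such that $W_j$ contains exactly one of $y,z$. The functions $\|\cdot\|$ and $d(\cdot,b)$ are $\rho$-lsc.

Choose points $b_i\in Y$ such that the open $d$-balls about $b_i$ of radii $r_i=d(b_i,A)/2$ cover $Y$. Put
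$$f_i(y)=\min\Big\{1,\max\Big\{0,\frac{d(y,b_i)}{r_i}-1\Big\}\Big\},\qquad g=\sum_{m=0}^\infty\min_{i\le m}f_i,\qquad h=\|\cdot\|+g.$$
Every summand of $g$ is continuous, $\rho$-lsc, and equal to $1$ on $A$. The sum is locally finite on $Y$. This gives (H1), (H2), and continuity on $Y$. At points of $A$, continuity follows from lower semicontinuity, since the value there is $\infty$.

Under the hypotheses of (H3), lower semicontinuity of both $g$ and $\|\cdot\|$ forces $\|y_n\|\to\|y\|$. Also $y_n\to y$ in $P$. Hence $y_n\to y$ in $E$. ∎

Let $B_\rho(y,\delta)$ denote the open $\rho$-ball. The balls of a fixed radius partition $X$, so any union of them is $\rho$-clopen. In particular, $\rho$-closed sets are C-sets of $X$.

### 4.2. A tree of closed sets

Since $A$ is nonempty and Borel, there is a continuous surjection $\pi:\omega^\omega\to A$. For $u\in\omega^{<\omega}$, put $A_u=\{\pi(\alpha):\alpha\text{ extends }u\}$. Writing $uj$ for $u$ followed by $j$, we have $A_u=\bigcup_jA_{uj}$. Define
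$$Z_u=Y\setminus\bigcup\{C: C\text{ is clopen in }Y\text{ and }\overline C\cap A_u=\varnothing\}.$$
Each $Z_u$ is closed in $Y$, and $Z_{uj}\subset Z_u$. A clopen subset of $Y$ whose closure misses $A$ is clopen in $X$, so $x\in Z_\varnothing$.

**Lemma 9.**

*(a) For $\alpha\in\omega^\omega$, every neighborhood of $\pi(\alpha)$ contains $Z_{\alpha|m}$ for some $m$.*

*(b) If $O$ is a nonempty clopen subset of $Z_u$, then $\overline O\cap A_u\neq\varnothing$.*

*Proof.* (a) Let $N$ be a C-set neighborhood of $\pi(\alpha)$, and choose $m$ with $A_{\alpha|m}\subset N$. Every point of $Y\setminus N$ lies in a clopen subset of $X$ missing $N$, so it is not in $Z_{\alpha|m}$.

(b) The sets $C$ in the definition of $Z_u$ are clopen in the AZD space $Y\cup A_u$. So $Z_u\cup A_u$ is a C-set of that space.

If $\overline O\cap A_u=\varnothing$, then $O$ is clopen in $Z_u\cup A_u$. Lemma 7 gives a clopen subset $C$ of $Y\cup A_u$ that contains $O$ and misses $A_u$. Then $C$ is clopen in $Y$ and $\overline C\cap A_u=\varnothing$. Hence $C$ misses $Z_u$, a contradiction. ∎

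### 4.3. The game

For $y_0\in Z_u$, the game $G(u,y_0)$ is played in rounds $n=0,1,\dots$. In round $n$, Player I chooses real numbers $t_n>h(y_n)$ and $\varepsilon_n>0$. Player II must answer with a point
$$y_{n+1}\in Z_u\quad\text{such that}\quad h(y_{n+1})=t_n\quad\text{and}\quad\rho(y_{n+1},y_n)<\varepsilon_n.$$
The outcome is decided as follows.

- If there is no such point, II loses.
- If II answers with a point of $\bigcup_jZ_{uj}$, the game *stops* and II wins.
- II wins an infinite play if and only if $(y_n)$ converges to a point of $Y$.

**Lemma 10.** *Player II has a winning strategy in $G(u,y_0)$.*

*Proof.* In a completion $\widehat Y$ of $Y$, the convergent sequences form a Borel subset of $\widehat Y^\omega$, on which the limit map is Borel. Since $Y$ is Borel in $\widehat Y$, convergence to a point of $Y$ is a Borel condition on infinite plays. After terminated plays are padded with dummy moves, (F5) shows that the game is determined.

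Suppose that I has a winning strategy $\tau$. We construct a set contradicting Lemma 9(b).

A *position* $p$ is a finite sequence of complete legal rounds in which I has followed $\tau$. Let $|p|$ be the number of rounds and $y_p$ the last point, with $y_\varnothing=y_0$. Since $\tau$ is winning, the game has not stopped at $p$. So $y_p\notin\bigcup_jZ_{uj}$ whenever $|p|\ge1$. Let $(t_p,\varepsilon_p)$ be the move that $\tau$ prescribes at $p$.

By (H2) and the definition of $Z_{uj}$, there is a clopen subset $V_p$ of $Z_u$ containing $y_p$ such that
$$\rho(z,y_p)<\min\{\varepsilon_p,2^{-|p|}\}\quad\text{and}\quad h(z)>h(y_p)-2^{-|p|}\qquad(z\in V_p),\tag{1}$$
$$\overline{V_p}\cap A_{uj}=\varnothing\qquad(j<|p|).\tag{2}$$

We build a countable tree $T$ of positions, with sets $U_p\subset V_p$ that are clopen in $Z_u$. Begin with the empty position and $U_\varnothing=V_\varnothing$. Given $p\in T$, put
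$$D_p=U_p\cap\{h\le t_p\},\qquad F_p=U_p\cap\{h=t_p\}.$$
Every point of $F_p$ is a legal answer to $(t_p,\varepsilon_p)$. By the Lindelöf property, there is a finite (possibly empty) or infinite sequence $q_0,q_1,\dots$ of distinct one-round extensions of $p$ such that the sets $V_{q_k}$ cover $F_p$. These are the children of $p$ in $T$. Put
$$U_{q_k}=U_p\cap V_{q_k}\cap\{z:\rho(z,F_p)<2^{-k}\}.\tag{3}$$
These sets are clopen in $Z_u$ and still cover $F_p$.

Let $O=\bigcup_{p\in T}D_p$. Then $y_0\in O$.

The set $O$ is open in $Z_u$. Indeed, a point of $D_p\setminus F_p$ lies in the relatively open set $U_p\cap\{h<t_p\}\subset O$. A point of $F_p$ lies in $U_q\cap\{h<t_q\}$ for some child $q$, because $t_q>h(y_q)=t_p$.

We claim that
$$\overline O\cap(Y\cup A_u)=O.\tag{4}$$
Suppose instead that $z\in(\overline O\setminus O)\cap(Y\cup A_u)$. For $p\in T$, let $O_p$ be the union of the $D_q$ over all $q\in T$ equal to or extending $p$. Then $O_p\subset U_p$ and $O_\varnothing=O$.

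*If $z\in\overline{O_p}$, then $z\in\overline{O_q}$ for some child $q$ of $p$.* To prove this, first note that $h(z)>t_p$. This is clear if $z\in A$. If $z\in Y$, then $z\in U_p$ because $U_p$ is closed in $Y$, while $z\notin D_p$.

By (H2), some ball $B_\rho(z,\delta)$ therefore misses $D_p$, and hence misses $F_p$. By (3) and the ultrametric inequality, this ball misses $U_{q_k}$ whenever $2^{-k}\le\delta$. Since $O_p=D_p\cup\bigcup_kO_{q_k}$, the point $z$ lies in the closure of one of the finitely many remaining $O_{q_k}$.

We obtain an infinite branch $(p_n)$ of $T$ with $|p_n|=n$ and $z\in\overline{V_{p_n}}$ for all $n$. By (2), $z$ belongs to no $A_{uj}$. Thus $z\in Y$, and so $z\in V_{p_n}$ for all $n$. By (1),
$$\rho(y_{p_n},z)\to0\qquad\text{and}\qquad\limsup_n h(y_{p_n})\le h(z).$$
Now (H2) and (H3) give $y_{p_n}\to z$. The branch is therefore a play that follows $\tau$ and is won by II. This contradiction proves (4).

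By (4), $O$ is a nonempty clopen subset of $Z_u$ whose closure misses $A_u$. This contradicts Lemma 9(b). ∎

Fix a winning strategy for II in each game $G(u,y)$, and concatenate these strategies as follows. Start with $G(\varnothing,x)$. Whenever the current game, with index $u$, stops at a point $y$, take the least $j$ with $y\in Z_{uj}$ and continue with $G(uj,y)$.

The resulting rule $\Sigma$ answers every move $(t,\varepsilon)$ for which $t$ exceeds the value of $h$ at the last point. Every infinite play following $\Sigma$ is of one of two types.

- **Finitely many stops occur.** Then the points converge to a point of $Y$, because II wins the last game.
- **Infinitely many stops occur.** They determine some $\alpha\in\omega^\omega$, and all points from the $m$-th stop onward lie in $Z_{\alpha|m}$. By Lemma 9(a), the points converge to $\pi(\alpha)\in A$.

### 4.4. The embedding

To each finite $s\subset\mathbb N$ we assign a finite play following $\Sigma$, with last point $x_s$. The points $x_s$ will be distinct and will satisfy $h(x_s)=h(x)+\|s\|$.

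Assign the empty play to $\varnothing$, so that $x_\varnothing=x$, and put $\delta_0=1$. Suppose plays have been assigned to all $s\subset[n-1]$. Choose $0<\delta_n\le\delta_{n-1}/2$ so that the balls $B_\rho(x_s,\delta_n)$, $s\subset[n-1]$, are pairwise disjoint. Obtain the play for $s\cup\{n\}$ from the play for $s$ by letting I move
$$\big(h(x_s)+\tfrac1n,\ \delta_n\big)$$
and letting $\Sigma$ answer. The new point lies in $B_\rho(x_s,\delta_n)$ and has a larger value of $h$ than $x_s$. So the points remain distinct.

For $a\subset\mathbb N$, the sequence $(x_{a\cap[n]})_n$ is either eventually constant or lists, with repetitions, the points of an infinite play following $\Sigma$. Hence
$$e(a)=\lim_n x_{a\cap[n]}$$
exists in $X$. Continuity of $h$, the ultrametric inequality, and closedness of the balls give
$$h(e(a))=h(x)+\|a\|,\qquad e(a)\in B_\rho(x_{a\cap[n-1]},\delta_n)\quad(n\ge1).\tag{5}$$

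In particular, $e(\varnothing)=x$ and $e^{-1}(A)=S$. By (5), $e:P\to(X,\rho)$ is continuous and injective, so it is a homeomorphism onto a $\rho$-compact set. Thus $e(K)$ is a C-set of $X$, and every $e^{-1}(B_i)$ is closed in $P$. The formula for $h\circ e$ then shows that $e^{-1}:e(K)\to K$ is continuous.

It remains to show that $e:K\to X$ is continuous. At points of $E$, this follows from (5) and (H3).

Let $a\in S$, and let $N$ be a closed neighborhood of $e(a)$. Since $e(a)\in A$, the play determined by $a$ has infinitely many stops, and $e(a)=\pi(\alpha)$ for the associated $\alpha$. Choose $m$ with $Z_{\alpha|m}\subset N$. Choose $n$ so that the $m$-th stop has occurred in the play for $a\cap[n]$. If $b\cap[n]=a\cap[n]$, then $x_{b\cap[k]}\in Z_{\alpha|m}$ for all $k\ge n$, so $e(b)\in N$. Thus $e$ is continuous at $a$, and Theorem 1 is proved. ∎

## 5. Proof of Corollary 2

**(a)** Let $x\in\Lambda(X)$, and choose an open set $U\ni x$ containing no clopen neighborhood of $x$. Apply Theorem 1 with $A=X\setminus U$. Then $e(E)=e(K)\cap U$ is a locally closed copy of $\mathfrak E_c$ containing $x$. The converse holds because $\mathfrak E_c$ is nowhere zero-dimensional. The final assertion follows from (F3).

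**(b)** Assume that $X\subset\mathfrak E_c$ is as in (F4). On the Cantor set $Q=\{0,1,\frac12,\dots\}^\omega$, the function $\|\cdot\|_2:Q\to[0,\infty]$ is lsc. Its graph $\Gamma$ is Polish and AZD, and the part of $\Gamma$ where the norm is finite is naturally homeomorphic to $\mathfrak E_c$ [2, §2]. Let $A\subset\Gamma$ be the part where the norm is infinite. Then $X'=X\cup A$ is a Borel AZD space in which $A$ is closed.

Suppose $U\subset X$ is nonempty and clopen in $X'$. For each clopen $V\subset Q$ meeting $U$, the set $U\cap V$ is unbounded. By lower semicontinuity, we can choose decreasing clopen sets $V_n\subset Q$ that meet $U$, have diameters tending to $0$, and satisfy $\|\cdot\|_2>n$ on $V_n$. Their common point lies in $A$ and in the closure of $U$ in $X'$, a contradiction.

So the second alternative of Theorem 1 holds for $(X',A)$ at every $x\in X$. The set $e(E)=e(K)\cap X$ is the required C-set. ∎

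**Remark.** Let $M$ be a Bernstein subset of $E$, so that neither $M$ nor $E\setminus M$ contains a Cantor set. Every subset of $M$ that is closed in $E$ is countable. The proof of Theorem 3(c) shows that $E\setminus M$ is cohesive, yet it contains no copy of $\mathfrak E_c$. Hence Theorem 1 and Corollary 2 fail for general AZD spaces.

## 6. Proof of Theorem 4

Closed sets of size less than $\mathfrak d$ are C-sets by Theorem 3(a). For the example, fix irrational numbers $t_1>t_2>\cdots$ tending to $0$. Put
$$R_n=\{a\in E:\|a\|<t_n\},\qquad L_n=\{a\in E:\|a\|=t_n\}.$$

**Claim.** *There is a set $M_n\subset L_n$ of size at most $\mathfrak d$ that meets the closure in $E$ of every nonempty clopen subset of $R_n$.*

Embed the Polish space $R_n$ in the Hilbert cube $H$. By (F6) applied to $H\setminus R_n$, the set $R_n$ has a basis $\mathcal O$ of open neighborhoods in $H$ with $|\mathcal O|\le\mathfrak d$. Each member of $\mathcal O$ has countably many components, all open. Let $\mathcal C$ consist of the nonempty traces on $R_n$ of all these components. Then $|\mathcal C|\le\mathfrak d$, and the members of $\mathcal C$ are clopen in $R_n$.

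Let $U$ be nonempty and clopen in $R_n$. The sets $U$ and $R_n\setminus U$ have disjoint open neighborhoods in $H$, whose union contains some $O\in\mathcal O$. A component of $O$ meeting $U$ has its trace inside $U$. So $U$ contains a member of $\mathcal C$.

By Lemma 6, no member of $\mathcal C$ is closed in $E$, so each has a limit point in $L_n$. Choosing one such point for each member proves the claim.

Now put
$$X=E\setminus\bigcup_n(L_n\setminus M_n).$$
All finite subsets of $\mathbb N$ belong to $X$. The sets $X\cap R_n$ form a neighborhood basis at $\varnothing$, and the boundary of $X\cap R_n$ in $X$ lies in $M_n$.

Suppose that $U$ is a nonempty bounded clopen subset of $X$. It contains a nonempty finite set, so there is a least $n$ such that $U$ contains a point of norm greater than $t_n$. Choose a finite $s\in U$ with $\|s\|>t_n$. Choose a clopen $V\subset P$ containing $s$ on which $\|\cdot\|>t_n$.

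If $n=1$, then $V\cap E\subset X$. So $U\cap V$ is a nonempty bounded clopen subset of $E$, contradicting Lemma 6.

If $n>1$, then $\|s\|<t_{n-1}$, because $n$ is minimal and $\|s\|$ is rational. Since $V\cap R_{n-1}\subset X$, the set $U\cap V\cap R_{n-1}$ is nonempty and clopen in $R_{n-1}$. It has a limit point $a\in M_{n-1}$, and $a\in U$ because $U$ is closed in $X$. For large $k\notin a$, the points $a\cup\{k\}$ belong to $X$, and they converge to $a$. So some of them lie in $U$. Their norms exceed $t_{n-1}$, contradicting the minimality of $n$.

Thus $X$ has no nonempty bounded clopen set, and is therefore cohesive. By the proof of Theorem 3(b), none of the boundaries of the sets $X\cap R_n$ is a C-set. By Theorem 3(a), each has size exactly $\mathfrak d$. ∎

## 7. Proof of Theorem 5

Let $E'\subset E$ consist of the infinite sets. Since $E\setminus E'$ is countable, $E'$ is homeomorphic to $\mathfrak E_c$ by (F2) and (F3). We embed $E'$ densely in $(0,1)\times(0,\infty)$. The assertion about cohesive spaces then follows from (F4).

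**An order.** The map $a\mapsto(|a\cap[n]|\bmod 2)_{n\ge1}$ is a homeomorphism of $P$ onto $\{0,1\}^{\mathbb N}$. Pull the lexicographic order back to an order $\prec$ on $P$. As an ordered space, $P$ is then a copy of the middle-thirds Cantor set.

Let $a$ be infinite, and let $s_k$ consist of its first $k$ elements. Then $s_k\to a$. Comparing parities at the next element of $a$ gives
$$s_k\prec a\ \text{ for even }k,\qquad a\prec s_k\ \text{ for odd }k.\tag{6}$$

**A family of measures.** Let $\nu$ be the product measure on $P$ under which each $n$ belongs to the random set $b$ with probability $1/(n+1)$. It has no atoms, since $\prod_n n/(n+1)=0$. We claim that
$$\nu(V\cap\{\|\cdot\|<t\})>0\quad\text{if $V\subset P$ is open and contains a finite $s$ with }\|s\|<t.\tag{7}$$

Choose $m$ so large that $s\subset[m]$, $\{b:b\cap[m]=s\}\subset V$, and $1/(m+1)<t-\|s\|$. The expectation of $\|b\setminus[m]\|$ is $1/(m+1)$. So the independent events $b\cap[m]=s$ and $\|b\setminus[m]\|<t-\|s\|$ both have positive probability. This proves (7).

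For $t>0$, let $\mu_t$ be the probability measure whose density with respect to $\nu$ is proportional to $\max\{t-\|b\|,0\}$. It is well defined by (7). Put
$$F(a,t)=\mu_t\{b:b\prec a\},\qquad\Phi(a,t)=(F(a,t),t).$$
Since $\nu$ has no atoms, dominated convergence shows that $F$ is continuous. The map
$$\Phi:P\times(0,\infty)\to[0,1]\times(0,\infty)$$
is therefore continuous. It is closed, because preimages of compact sets are compact.

**Embedding.** Identify $E'$ with $\{(a,\|a\|):a\in E'\}$. Let $a\in E'$ and $t=\|a\|$. If $c\ne a$, then by (6) some $s_k$ lies strictly between $a$ and $c$, and $\|s_k\|<t$. By (7), the open interval between $a$ and $c$ has positive $\mu_t$-measure. Hence $F(c,t)\ne F(a,t)$. Since there are points on both sides of $a$, we also have $0<F(a,t)<1$.

Thus $\Phi^{-1}(\Phi(z))=\{z\}$ for all $z\in E'$. A closed map restricted to a full preimage is closed onto its image. So $\Phi$ embeds $E'$ in $(0,1)\times(0,\infty)$.

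**Density.** Fix $t>0$ and a nonempty open interval $J\subset(0,1)$. The function $F(\cdot,t)$ is continuous and nondecreasing. It takes the values $0$ and $1$, and it takes equal values at the two ends of each gap of $P$. It therefore maps onto $[0,1]$.

Choose $c\prec c'$ such that $F(c,t)<F(c',t)$ and both values lie in $J$. The open interval between $c$ and $c'$ has positive $\mu_t$-measure, so it contains some $b$ with $\|b\|<t$. For large $m$, it contains every $a$ with $a\cap[m]=b\cap[m]$.

Every positive real number is the sum of an infinite subseries of $\sum_{n>m}1/n$. So one such $a$ is infinite and has $\|a\|=t$. Then $\Phi(a,t)\in J\times\{t\}$. Hence $\Phi(E')$ is dense. ∎

## 8. What remains open

I do not know whether Theorem 1 holds in ZFC for all analytic AZD spaces. Theorem 4 shows that $\mathfrak d$ is the optimal cardinal bound for closed sets and for neighborhood bases at a point. It does not decide whether, in ZFC, some AZD space of positive dimension has an entire basis with boundaries of size at most $\mathfrak d$.
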